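\documentclass[onecolumn,prd,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Entropy Change of Rindler Horizons for General Physical Processes in Arbitrary Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A point mass crossing a Rindler horizon produces an infinite entropy change in four spacetime dimensions and a finite one in five and six. It has been conjectured that the change is finite for all $D>4$. We prove this, and we do so for general isolated sources of linearized gravity, which may spin, collide, break up and radiate. The area gained by the generators at transverse distance $\rho$ falls off as $\C\rho^{3-D}d\rho$, where $\C$ is an explicit positive function of the incoming momenta alone. We obtain sharp bounds on $\C$ in every dimension. For $D=4$ it is the coefficient of a logarithmic divergence, and its average over horizon orientations lies between $\pi M^2$ and $8\pi M^2/3$ for a system of total mass $M$. For a Schwarzschild--Tangherlini source the large distance law holds to all orders in the mass. We also show that a cosmological constant of either sign removes the four-dimensional divergence for a spherical mass.
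\end{abstract}

\maketitle

\section{Introduction}

The laws of black hole mechanics \cite{BCH} acquire a thermodynamic meaning once a horizon is assigned an entropy equal to a quarter of its area and a temperature proportional to its surface gravity $\kappa$ \cite{Bekenstein,Hawking}. In its original form the first law compares neighbouring stationary solutions. The \textit{physical process} first law (PPFL) instead follows one horizon while matter falls through it \cite{HH,Wald}. To first order in the stress tensor it reads
\begin{equation}\label{ppfl}
\frac{\kappa}{8\pi}\Delta A=\int_{\mathcal H}T_{\mu\nu}\chi^\mu d\Sigma^\nu ,
\end{equation}
where $\chi^\mu$ is the Killing field that generates the horizon. Its derivation is local to the horizon, so one may ask whether it also governs the Rindler horizon of an accelerated observer.

Jacobson and Parentani \cite{JP} observed that the shear caused by a passing body, although of higher order, adds an infinite area to a Rindler horizon when the generators are followed back to their caustics. Amsel, Marolf and Virmani \cite{AMV}, extending Ref.~\cite{SPR}, showed that Eq.~(\ref{ppfl}) holds when one starts at the bifurcation surface and the body is large enough to avoid caustics after it. Charged and rotating bodies were treated in Ref.~\cite{BS}, general first order perturbations in Ref.~\cite{BianchiSatz}, and arbitrary cross-sections in Ref.~\cite{Mishra}.

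Even when there are no caustics, the shear term has to be integrated over a non-compact cross-section. Safir, Fairoos and Vaid \cite{SFV} did this integral for a spherical mass at rest. They found a logarithmic divergence for $D=4$ and finite results for $D=5$ and $6$, and conjectured finiteness for all $D>4$. They reported the same pattern in a model with a positive cosmological constant. Their calculation leaves open what happens for a source that interacts and radiates, and what determines the strength of the divergence.

In this work we answer these questions. For a general isolated process in $D=n+2\ge4$ dimensions, we show that the area gained at transverse distance $\rho$ obeys
\begin{equation}\label{main}
\frac{d\Delta A}{d\rho}=\C\,\rho^{1-n}+O(\rho^{-n}),\qquad \C>0 .
\end{equation}
This proves the conjecture, and it shows that no such process escapes the divergence in four dimensions. The coefficient does not depend on the interaction, the final state or the emitted radiation. It is a quadratic form in the mass aspect of the incoming bodies, and we use this to bound it sharply in terms of the total momentum. We then give conditions under which the leading term of Eq.~(\ref{main}) is exact in general relativity. Finally, we compute the entropy change for a spherical mass in de Sitter and anti-de Sitter spacetime, where it is finite for $D=4$ as well.

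\section{Evolution of the horizon and the entropy produced by shear}\label{evol}

We set Newton's constant to one and use Minkowski coordinates $(t,z,y)$, with $y\in\mathbb R^n$, $\rho=|y|$ and $e=y/\rho$. The area of the unit $n$-sphere is $\Omega_n$, and $\langle\cdot\rangle$ is the average over $e\in S^{n-1}$. The letter $K$ stands for positive constants that may depend on the process.

The unperturbed horizon is $t=z=\lambda\ge0$. Its generators have affine tangent $k=\partial_t+\partial_z$, and $\chi=\kappa\lambda k$ on it. The asymptotic cross-sections are the bifurcation surface $\lambda=0$ and the final slice $\lambda=\infty$.

We label the perturbed generators by their final position $y$. In a parallel frame, their Jacobi matrix $J$ satisfies
\begin{equation}\label{jacobi}
J''=-\E J,\qquad J(\infty)=\mathbb I,\qquad \E_{ab}=R_{\mu a\nu b}k^\mu k^\nu ,
\end{equation}
where a prime denotes $d/d\lambda$. The matrix $B=J'J^{-1}$ has trace $\theta$ and trace-free part $\sigma$, and it obeys $B'=-B^2-\E$. On a generator that misses the matter, $\tr\E=0$ and so $\theta'=-\tr B^2$. If $J$ is invertible and $\lambda\theta\to0$ at late times, an integration by parts gives
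\begin{equation}\label{exact}
-\ln\det J(0)=\int_0^\infty\theta\,d\lambda=\int_0^\infty\lambda\,\tr B^2\,d\lambda .
\end{equation}
The area gained per unit final area is $1-\det J(0)$. To lowest order in the perturbation, therefore,
\begin{equation}\label{second}
\sigma(\lambda,y)=\int_\lambda^\infty\E(\lambda',y)\,d\lambda',\qquad
\frac{d\Delta A}{d\rho}=\Omega_{n-1}\,\rho^{n-1}\Big\langle\int_0^\infty\lambda\,\tr\sigma^2\,d\lambda\Big\rangle .
\end{equation}
This is the shear term of the modified PPFL of Refs.~\cite{Mishra,SFV}, written with an affine parameter. We write $\Delta S(a,R)$ for one quarter of its integral over $a\le\rho\le R$, where $a$ is large enough that these generators miss the matter.

For a metric perturbation $h_{\mu\nu}$ the tidal matrix in Eq.~(\ref{second}) is
\begin{equation}\label{riem}
\E_{ab}=\tfrac12\left(\partial_k\partial_a h_{kb}+\partial_k\partial_b h_{ka}-\partial_a\partial_b h_{kk}-\partial_k^2h_{ab}\right),
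\end{equation}
where an index $k$ means contraction with $k^\mu$. This quantity is gauge invariant. We evaluate it in harmonic gauge, in which the trace-reversed field obeys $\Box\bar h_{\mu\nu}=-16\pi T_{\mu\nu}$ and $\partial^\mu\bar h_{\mu\nu}=0$.

\section{Perturbation of the Rindler horizon by a general isolated process}\label{general}

By an isolated process we mean a smooth conserved stress tensor with the following two properties.
\begin{enumerate}
\item Before some time $t=-t_0<0$, it is a sum of finitely many free bodies, at least one in number. Each has a conserved stress tensor that is stationary and of compact spatial support in its rest frame. The bodies have masses $m_i>0$ and velocities $U_i^\mu$, and $h_{\mu\nu}$ is the sum of their stationary fields.
\item All the matter crosses the horizon in a finite time. More precisely, for some $u_0>0$, the support of $T_{\mu\nu}$ meets the region $t\ge-t_0$, $t-z\le u_0$ in a compact set.
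\end{enumerate}
The second property holds whenever the matter spreads with a speed bounded below that of light. We assume no symmetry, no slow motion and no energy condition beyond $m_i>0$.

Let $T^{\rm in}_{\mu\nu}$ describe the incoming bodies continued freely for all time, and let $h^{\rm in}_{\mu\nu}$ be their field. Then $h=h^{\rm in}+h^{\rm rad}$, where $h^{\rm rad}$ is the retarded field of $T-T^{\rm in}$.

\subsection{The field of the incoming bodies}

In the rest frame of a stationary body, conservation gives $\int T_{0j}=\int T_{jl}=0$. Its field is therefore
\begin{equation}
h_{\mu\nu}=\psi\Big(U_\mu U_\nu+\frac1n\eta_{\mu\nu}\Big)+O(r^{-n}),\qquad
\psi=\frac{16\pi m}{(n-1)\Omega_n r^{n-1}} .
\end{equation}
Here $r$ is the rest frame distance from the world line through the origin with tangent $U$, and each derivative improves the remainder by one power of $r$. On the horizon,
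\begin{equation}
r^2=\rho^2+s^2,\qquad s=\omega\lambda-U_\perp\cdot y,\qquad \omega=U^t-U^z>0 ,
\end{equation}
so that $r$ is comparable to $\rho+\lambda$.

Let $\nabla_a$ be the $y^a$ derivative at fixed $s$. Then $\partial_k=\omega\partial_s$ and $\partial_a=\nabla_a-U_a\partial_s$. The monopole has $h_{kk}=\omega^2\psi$ and $h_{ka}=-\omega U_a\psi$. All terms containing $U_a$ cancel in Eq.~(\ref{riem}), which leaves
\[
\E_{ab}=-\tfrac12\omega^2\Big(\nabla_a\nabla_b+\frac{\delta_{ab}}{n}\,\partial_s^2\Big)\psi .
\]
Since $\psi$ is harmonic in $(s,y)$, we obtain
\begin{equation}\label{mono}
\E=\frac{8\pi m\,c_n}{\Omega_{n-1}}\,\frac{\omega^2\rho^2}{r^{n+3}}\,\Pi,\qquad
\Pi_{ab}=\delta_{ab}-n\,e_ae_b,\qquad c_n=\frac{(n+1)\Omega_{n-1}}{n\,\Omega_n}.
\end{equation}
For $U_\perp=0$ this is the tidal field of Refs.~\cite{AMV,SFV}. The higher multipoles add $O((\rho+\lambda)^{-n-2})$.

The function $g(x)=c_n(1+x^2)^{-(n+3)/2}$ has unit integral. Its tail
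\begin{equation}
f(x)=\int_x^\infty g(x')\,dx'
\end{equation}
is positive and satisfies $f(x)+f(-x)=1$. Integrating Eq.~(\ref{mono}) and summing over the bodies, we find for large $\rho$
\begin{gather}\label{shearin}
\sigma^{\rm in}=\frac{8\pi}{\Omega_{n-1}\rho^n}\,F(\lambda/\rho,e)\,\Pi+O\big((\rho+\lambda)^{-n-1}\big),\\
F(x,e)=\sum_i m_i\omega_i\,f(\omega_ix-U_{i\perp}\cdot e).\label{F}
\end{gather}

\subsection{The entropy change at large transverse distance}

Radiation decays more slowly than the Coulomb field, so it might be expected to dominate. It does not, for two reasons. It reaches a distant generator only at $\lambda\sim\rho^2$, and it then travels almost parallel to that generator. In Appendix~\ref{app} we prove that
\begin{equation}\label{rad}
\E^{\rm rad}=0\quad\text{for }\rho^2>K(1+\lambda),\qquad |\E^{\rm rad}|\le K(1+\lambda)^{-n/2-2}.
\end{equation}
It follows that $|\sigma^{\rm rad}|\le K(\rho^2+\lambda)^{-n/2-1}$ for large $\rho$. Both $\E^{\rm in}$ and $\E^{\rm rad}$ are $O(\lambda^{-3})$ for bounded $\rho$, so Eq.~(\ref{second}) is finite on every bounded set of generators.

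Now consider the norm $\|\sigma\|^2=\int_0^\infty\lambda\tr\sigma^2d\lambda$ on a distant generator. The leading term of Eq.~(\ref{shearin}) has norm $O(\rho^{1-n})$. The remainder in that equation and $\sigma^{\rm rad}$ both have norm $O(\rho^{-n})$. By the Cauchy--Schwarz inequality, they change $\|\sigma\|^2$ only by $O(\rho^{1-2n})$. Using $\tr\Pi^2=n(n-1)$ in Eq.~(\ref{second}), we arrive at our main result.

\textit{Every isolated process in $D=n+2\ge4$ dimensions satisfies Eq.~(\ref{main}), with}
\begin{equation}\label{C}
\C=8n\,\N_n\Big\langle\int_0^\infty x\,F(x,e)^2\,dx\Big\rangle,\qquad
\N_n=\frac{8\pi^2(n-1)}{\Omega_{n-1}} .
\end{equation}

Only the incoming momenta $p_i=m_iU_i$ enter $F$. The coefficient is strictly positive because $F>0$. It is invariant under boosts along $z$, which rescale all the $\omega_i$ by a common factor.

\section{General structure of the coefficient and its sharp bounds}\label{bounds}

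\subsection{A single body}

Define
\begin{equation}
G(\xi)=\int_0^\infty x\,f(x-\xi)^2\,dx,\qquad\text{so that}\qquad G''(\xi)=f(-\xi)^2 .
\end{equation}
For one body, Eq.~(\ref{C}) gives $\C=8n\N_nm^2\langle G(U_\perp\cdot e)\rangle$. To find $G(0)=\int_0^\infty x^2fg\,dx$, we use $\frac{d}{dx}[x(1+x^2)g]=(1-nx^2)g$ and integrate by parts:
\[
nG(0)=\int_0^\infty fg\,dx-\int_0^\infty x(1+x^2)g^2\,dx=\frac18-\frac{c_n^2}{2(n+1)} .
\]
A body at rest therefore has
\begin{equation}\label{gamma}
\C=\N_n\gamma_nm^2,\qquad \gamma_n=1-\frac{4c_n^2}{n+1}.
\end{equation}
In particular, $\gamma_2=1/4$, $\gamma_3=1-64/(9\pi^2)$ and $\gamma_4=19/64$.

The even part of $G$ has second derivative $[f(\xi)^2+f(-\xi)^2]/2\ge1/4$, and so it is at least $G(0)+\xi^2/8$. We also have $\langle(U_\perp\cdot e)^2\rangle=|U_\perp|^2/n$. For several bodies all the cross terms in $F^2$ are positive. Hence
\begin{equation}\label{lower}
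\C\ \ge\ \N_n\sum_i\left(\gamma_nm_i^2+|p_{i\perp}|^2\right),
\end{equation}
with equality for a single body that has no transverse momentum.

\subsection{The coefficient as a quadratic form in the mass aspect}

Let $N=(N_z,N_\perp)$ be a unit spatial vector and let $q=(1,N)$. We define the mass aspect of the incoming bodies to be the positive measure
\begin{equation}
d\mu(N)=\sum_i\frac{m_i}{(-U_i\cdot q)^{n+1}}\,\frac{d\Omega(N)}{\Omega_n}.
\end{equation}
For $n=2$ it has the familiar form of the Bondi mass aspect of moving masses \cite{Bondi}. We claim that
\begin{equation}\label{radon}
\int q^\nu d\mu=P^\nu,\qquad
F(x,e)=\int(1-N_z)\,\Theta(w\cdot e-x)\,d\mu,\qquad w=\frac{N_\perp}{1-N_z},
\end{equation}
where $P=(E,P_z,P_\perp)$ is the total momentum. The second formula writes the shear as a superposition of the shears of Aichelburg--Sexl shock waves \cite{AS}. Light cone integrals of this kind are a known tool for describing long range electromagnetic fields \cite{Herdegen}.

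It is enough to prove the claim for one body. With $X=(x,x,e)$, the second integrand is $(-k\cdot q)\Theta(q\cdot X)$. Including the density of $\mu$, both integrands are homogeneous of degree $-n$ in $q$. The integral of such a function over the sphere is Lorentz invariant, so we may work in the rest frame of the body. The first formula is then immediate.

In the rest frame, choose axes such that $k=\omega(1,1,0)$. Since $k\cdot X=0$ and $X\cdot X=1$, we have $X=(x',x',e')$, with $|e'|=1$ and $x'=-U\cdot X=\omega x-U_\perp\cdot e$. In the stereographic coordinate $w$, the probability measure $(1-N_z)d\Omega/\Omega_n$ is proportional to $(1+|w|^2)^{-n-1}d^nw$. Integrating over $n-1$ components of $w$ leaves the density $g$. The integral is thus $m\omega f(x')$, in agreement with Eq.~(\ref{F}).

We can now do the $x$ integral in Eq.~(\ref{C}). Writing $\xi_+=\max(\xi,0)$, we get
\begin{equation}\label{kernel}
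\C[\mu]=4n\N_n\iint(1-N_z)(1-N_z')\Big\langle\big[\min(w\cdot e,\,w'\cdot e)\big]_+^2\Big\rangle\,d\mu\,d\mu' .
\end{equation}
By Eq.~(\ref{C}), this quadratic form is non-negative even on signed measures.

\subsection{Bounds in terms of the total momentum}

We use the inequality $[\min(\xi,\xi')]_+^2\le\xi_+\xi'_+$. It bounds the kernel in Eq.~(\ref{kernel}) by $\langle(N_\perp\cdot e)_+(N'_\perp\cdot e)_+\rangle$, which also shows that the kernel is continuous at $N_z=1$. Put $\alpha(e)=\int|N_\perp\cdot e|\,d\mu$. Then $2\int(N_\perp\cdot e)_+d\mu=P_\perp\cdot e+\alpha(e)$, and $\alpha$ is even in $e$. Therefore
\begin{equation}\label{alpha}
\C\le\N_n\left(|P_\perp|^2+n\langle\alpha^2\rangle\right).
\end{equation}
The Cauchy--Schwarz inequality, together with $|N_\perp|^2=(1-N_z)(1+N_z)$, gives two estimates:
\begin{equation}\label{CS}
n\langle\alpha^2\rangle\le\int(1-N_z)d\mu\int(1+N_z)d\mu=E^2-P_z^2,\qquad
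n\langle\alpha^2\rangle\le E\int|N_\perp|^2d\mu .
\end{equation}
With $M^2=-P\cdot P$, the first of these yields
\begin{equation}\label{upper}
\C\ \le\ \N_n\left(M^2+2|P_\perp|^2\right).
\end{equation}

This bound is optimal for every timelike $P$. To see this, boost to $P_z=0$ and take two bodies that move in opposite directions along a transverse line containing $P_\perp$. Let their masses tend to zero at fixed $P$. Each mass aspect concentrates on its direction of motion $N_i$, because $\int(1-N\cdot N_i)d\mu_i=E_i-|\vec p_i|\to0$. The limiting energies are $E_\pm=(E\pm|P_\perp|)/2$. The cross term in Eq.~(\ref{kernel}) vanishes in the limit, and $\C\to2\N_n(E_+^2+E_-^2)$. This is the right side of Eq.~(\ref{upper}).

For a fixed horizon there is no positive lower bound in terms of $M$ alone. If the two light bodies move along the $z$ axis instead, the second estimate in Eq.~(\ref{CS}) shows that $\C\to0$. A lower bound does exist for the mean $\overline{\C}$ over all orientations of the $z$ axis in the centre of mass frame. We now show that
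\begin{equation}\label{avg}
\gamma_n\,\N_nM^2\ \le\ \overline{\C}\ \le\ \frac{n}{n+1}\,\N_nM^2 ,
\end{equation}
and that both constants are optimal.

The upper bound follows from Eq.~(\ref{alpha}) and the second estimate in Eq.~(\ref{CS}), because the mean of $|N_\perp|^2$ is $n/(n+1)$. For two opposite null momenta at an angle $\vartheta$ to the $z$ axis, Eq.~(\ref{kernel}) gives $\C=\N_nM^2\sin^2\vartheta$. The bound is therefore approached by a light pair.

For the lower bound, let $\mu_0=M\,d\Omega/\Omega_n$, which is the mean of the rotated measures $O\mu$ over $O\in SO(n+1)$. When we expand the quadratic form about $\mu_0$, the cross term averages to zero. Hence
\[
\overline{\C}=\C[\mu_0]+\int\C[O\mu-\mu_0]\,dO\ \ge\ \C[\mu_0]=\gamma_n\N_nM^2 .
\]
If equality holds, then $\C[\mu-\mu_0]=0$ by continuity. In the coordinate $w$, the measure $(1-N_z)(d\mu-d\mu_0)$ then gives zero weight to every half-space that avoids the origin. It has a density and zero total weight, so it vanishes on all half-spaces. Its Fourier transform is then zero. Thus equality holds exactly when the mass aspect is isotropic, as it is for a single body.

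\subsection{The logarithm in four spacetime dimensions}

For $n=2$ we have $\N_2=4\pi$, and Eq.~(\ref{main}) integrates to
\begin{equation}
\Delta S(a,R)=\frac{\C}{4}\ln\frac Ra+\text{const}+O(R^{-1}).
\end{equation}
The bounds become
\begin{equation}
\pi\sum_i\left(m_i^2+4|p_{i\perp}|^2\right)\le\C\le4\pi\left(M^2+2|P_\perp|^2\right),\qquad
\pi M^2\le\overline{\C}\le\frac{8\pi}{3}M^2 .
\end{equation}
The value $\C=\pi m^2$ for a mass at rest agrees with the logarithmic term in Ref.~\cite{SFV}. That example gives the smallest mean divergence possible at a given total mass.

The coefficient distinguishes a process from its time reverse. A body at rest that explodes into two fast transverse fragments has $\C=\pi M^2$. The fusion of those fragments has $\C$ close to $4\pi M^2$.

\subsection{Finiteness in all higher dimensions}

For $n\ge3$, Eq.~(\ref{main}) is integrable. Hence $\Delta S(a,\infty)$ is finite for every isolated process, and
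\begin{equation}
\Delta S(R,\infty)=\frac{\C}{4(D-4)R^{D-4}}+O(R^{3-D}).
\end{equation}
For a spherical mass at rest at $z=z_0$, Eq.~(\ref{mono}) holds on all the exterior generators with $s=\lambda-z_0$. It gives
\begin{equation}\label{point}
\Delta S(a,\infty)=2n\N_nm^2\int_a^\infty\frac{G(z_0/\rho)}{\rho^{n-1}}\,d\rho
\ \le\ \frac{2n\N_nm^2\,G(z_0/a)}{(n-2)\,a^{n-2}},
\end{equation}
where we took $z_0\ge0$ and used that $G$ is increasing. This is the case conjectured in Ref.~\cite{SFV}. If the initial slice passes through the centre of the body, then $z_0=0$ and\footnote{The corresponding expressions of Ref.~\cite{SFV} for $D=5,6$ are larger by a factor $n-1$. This is the factor that results from using $n\sigma_{\rho\rho}^2$ in place of $\tr\sigma^2=n\sigma_{\rho\rho}^2/(n-1)$. It does not affect the finiteness found there.}
\begin{equation}
\Delta S(a,\infty)=\frac{\N_n\gamma_n\,m^2}{4(n-2)\,a^{n-2}} .
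\end{equation}

\section{The large distance law beyond second order}\label{nonlinear}

We next ask whether higher orders can change $\C$. Consider an exact null hypersurface whose distant generators are future complete, lie in vacuum and obey Eq.~(\ref{jacobi}). Suppose that, for some $\delta>0$ and all large $\rho$, its exact tidal matrix satisfies
\begin{equation}\label{hyp}
|\E(\rho x,\rho e)|\le\frac{K}{\rho^{n+1}(1+x)^{2+\delta}},\qquad
\lim_{\rho\to\infty}\rho^{n+1}\E(\rho x,\rho e)=-\frac{8\pi}{\Omega_{n-1}}\,\partial_xF\;\Pi ,
\end{equation}
with $F$ given by Eq.~(\ref{radon}). The second condition says that the field near spatial infinity is the Coulomb field of $\mu$. By Eqs.~(\ref{mono}) and (\ref{rad}), the linear field of every isolated process satisfies both conditions with $\delta=1$.

Equation (\ref{jacobi}) is equivalent to
\[
J(\lambda)=\mathbb I-\int_\lambda^\infty(\lambda'-\lambda)\,\E J\,d\lambda' .
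\]
Since $\int_0^\infty\lambda|\E|\,d\lambda=O(\rho^{1-n})$, this equation is a contraction for large $\rho$. It gives $J=\mathbb I+O(\rho^{1-n})$ uniformly in $\lambda\ge0$. In particular, $J$ is invertible.

From $J'=\int_\lambda^\infty\E J\,d\lambda'$ we get $\rho^n|B|\le K(1+x)^{-1-\delta}$ and $\rho^nB\to(8\pi/\Omega_{n-1})F\,\Pi$. Thus Eq.~(\ref{exact}) applies, and dominated convergence allows us to take the limit inside its integral. We conclude that the exact area increase obeys
\begin{equation}\label{exactlaw}
\lim_{\rho\to\infty}\rho^{n-1}\frac{d\Delta A}{d\rho}=\C[\mu].
\end{equation}

We now verify Eq.~(\ref{hyp}) for a spherical source. For later use we include a cosmological constant:
\begin{equation}
ds^2=-Vdt^2+\frac{dr^2}{V}+r^2d\Omega_n^2,\qquad
V=1-H^2r^2-\frac{16\pi m}{n\Omega_nr^{n-1}},\qquad H^2=\frac{2\Lambda}{n(n+1)} .
\end{equation}
A null geodesic with energy $\epsilon$ and angular momentum $L$ obeys $r'^2=\epsilon^2-L^2V/r^2$ and $\phi'=L/r^2$. Rotations out of its plane give Jacobi fields of length $r\sin(\phi-\phi_0)$ along $n-1$ parallel directions. The eigenvalue of $\E$ in these directions is
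\[
\frac{L^2}{r^4}-\frac{r''}{r}=L^2\Big(\frac{1-V}{r^4}+\frac{\partial_rV}{2r^3}\Big).
\]
The remaining eigenvalue follows from $\tr\E=0$. The cosmological constant cancels, and we have exactly
\begin{equation}\label{exacttide}
\E=\frac{8\pi m\,c_n}{\Omega_{n-1}}\,\frac{L^2}{r^{n+3}}\,\Pi .
\end{equation}

For $\Lambda=0$, the horizon is the one studied by Emparan and Mart\'inez \cite{EM}. Its generators leave in the $z$ direction with $\epsilon=1$ and $L=\rho$. Take any initial slice that lies within an affine distance $o(\rho)$ of their points of closest approach. As a function of $x=\lambda/\rho$, the ratio $\hat r=r/\rho$ obeys
\[
\frac{d^2\hat r}{dx^2}=\frac{1}{\hat r^{3}}-\frac{8\pi(n+1)m}{n\Omega_n\,\rho^{n-1}\,\hat r^{n+2}},
\]
and its minimum tends to $1$. Hence $\hat r\to\sqrt{1+x^2}$ locally uniformly. For large $\rho$ the function $\hat r$ is convex, so $\hat r\ge(1+x)/K$. Equation (\ref{exacttide}) then gives Eq.~(\ref{hyp}). The limit (\ref{exactlaw}), with $\C=\N_n\gamma_nm^2$, therefore holds to all orders in $m$.

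\section{Horizon perturbation in de Sitter and anti-de Sitter spacetime}\label{lambda}

We return to lowest order and take $\Lambda\ne0$, with $H^2<0$ in anti-de Sitter spacetime and $\ell=|H^2|^{-1/2}$. Both backgrounds can be written as the quadric
\[
W^2+H^2(-T^2+Z^2+\rho^2)=1
\]
in a flat space with metric $-dT^2+dZ^2+dy^2+dW^2/H^2$. The surface $T=Z=\lambda$ is a bifurcate Killing horizon. Its generators have constant $y$ and $W$, and $\lambda$ is an affine parameter. Its cross-sections have area element $d^ny/|W|$, where $W^2=1-H^2\rho^2$. The background exerts no tidal force on null geodesics, so Eq.~(\ref{second}) holds with this area element.

To displace the mass from the bifurcation surface, we apply the isometry
\[
Z'=\omega Z-z_0W,\qquad W'=\omega W+H^2z_0Z,\qquad \omega=\sqrt{1-H^2z_0^2}>0 ,
\]
and place the mass at $Z'=0$, $y=0$. Along a generator, the areal radius about the mass and the angular momentum are
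\begin{equation}
r^2=\rho^2+(\omega\lambda-z_0W)^2,\qquad L=\omega\rho .
\end{equation}
Equation (\ref{exacttide}) now has the same form as Eq.~(\ref{mono}), with $s=\omega\lambda-z_0W$. The integration that led to Eq.~(\ref{point}) gives
\begin{equation}\label{dS}
\Delta S=2n\N_nm^2\int\frac{G(z_0W/\rho)}{\rho^{n-1}}\,\frac{d\rho}{|W|}.
\end{equation}

For $\Lambda<0$, the range is $a\le\rho<\infty$ and $W=\sqrt{1+\rho^2/\ell^2}$. The argument of $G$ is bounded and the integrand is $O(\rho^{-n})$, so the integral converges for every $n\ge2$.

For $\Lambda>0$, the range is $a\le\rho\le\ell$, and the two hemispheres $W=\pm\sqrt{1-\rho^2/\ell^2}$ must be added. The second hemisphere surrounds the antipodal mass that is present in the Schwarzschild--de Sitter solution. The singularity at $\rho=\ell$ is integrable. Thus \textit{the entropy change is finite for every $D\ge4$ and either sign of $\Lambda$.}

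In four dimensions, for $z_0=0$, we find
\begin{equation}
\Delta S=\frac{\pi m^2}{4}\,\operatorname{arcsinh}\frac\ell a\quad(\Lambda<0),\qquad
\Delta S=\frac{\pi m^2}{2}\,\operatorname{arccosh}\frac\ell a\quad(\Lambda>0).
\end{equation}
A fixed $z_0\neq0$ changes the integrand by $O(\rho^{-2})$, uniformly for large $\ell$. The flat space logarithm is therefore recovered as $\ell\to\infty$, with the curvature radius as its cutoff and a coefficient $\pi m^2/4$ for each mass.

Reference \cite{SFV} found that the four-dimensional divergence persists for $\Lambda>0$. That calculation uses the surface $Z=T$ of planar de Sitter coordinates out to arbitrarily large $\rho$. This surface is not null when $H\ne0$, and the divergence is absent on the actual de Sitter horizon. Our conclusion is in line with Gadioux and Wang \cite{GW}, who used a positive cosmological constant to regulate the total area increase in the merger of Ref.~\cite{EM}.

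\section{Discussion}

The difference between four and higher dimensions found in Ref.~\cite{SFV} holds for all the isolated processes defined in Sec.~\ref{general}. It comes from the Coulomb field of the incoming bodies, since the interaction and the radiation enter Eq.~(\ref{main}) only at subleading order. For $D\ge5$, the shear correction to the PPFL converges over the whole non-compact horizon. For $D=4$, it needs a cutoff for every such process. The coefficient of the logarithm is fixed by the mass aspect, and its orientation average is fixed by the total mass to within a factor $8/3$.

Three limitations should be noted. First, the result for general sources is derived to second order in the perturbation, for matter that is conserved in flat spacetime. Its nonlinear version, Eq.~(\ref{exactlaw}), rests on Eq.~(\ref{hyp}). We have verified that condition for the Schwarzschild--Tangherlini field, but we have not derived it from Cauchy data for self-gravitating radiating systems. Second, for $\Lambda\ne0$ we have treated only spherical masses. Third, we have not studied the generators close to the source. Caustics may form there \cite{AMV}, but they do not enter the large distance law.

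\appendix
\section{Decay of the radiative tidal field along the horizon}\label{app}

Here we prove Eq.~(\ref{rad}). Let $u=t-z$ and $v=t+z$, and write $h$ for $h^{\rm rad}$. Its source $T-T^{\rm in}$ is smooth, is conserved and vanishes for $t\le-t_0$. Hence $h$ satisfies the harmonic gauge condition. By the second assumption of Sec.~\ref{general}, the part of the source in $u\le u_0$ has compact support.

Since $u$ never decreases along a future directed causal curve, we may cut the source off smoothly between $u_0/2$ and $u_0$ without changing $h$ in $u\le0$. Two facts follow in this region. First, $h$ is supported in $\sqrt{z^2+\rho^2}\le t+R_0$ for some $R_0$. That is,
\begin{equation}\label{supp}
u\ge-R_0,\qquad \rho^2\le(u+R_0)(v+R_0).
\end{equation}
At $u=0$ this is the support statement in Eq.~(\ref{rad}). Second, at late times each Cartesian component of $h$ agrees with a free wave that has smooth, compactly supported data.

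In $n+1$ space dimensions, such a wave is bounded by $K(1+t)^{-n/2}$. The same bound holds after any number of translations and Lorentz generators have been applied to it \cite{Klainerman}. We need the generators $\partial_u$, $\Gamma_0=v\partial_v-u\partial_u$ and $\Gamma_a=v\partial_a+2y_a\partial_u$. In terms of these,
\[
v\,\partial_v=\Gamma_0+u\,\partial_u,\qquad
v^{1/2}\partial_a=v^{-1/2}\,\Gamma_a-2\,v^{-1/2}y_a\,\partial_u .
\]

We work in the slab $-R_0\le u\le0$ at large $v$. By Eq.~(\ref{supp}), the coefficients $u$, $v^{-1/2}$ and $v^{-1/2}y_a$ are bounded on the support of $h$. The operators $\partial_u$, $v\partial_v$ and $v^{1/2}\partial_a$ map polynomials in these coefficients to polynomials in them. Let us say that a function $\varphi$ has order $p$ if, for all $i$, $j$ and multi-indices $\beta$,
\[
|\partial_u^i\partial_v^j\partial_y^\beta\varphi|\le K_{ij\beta}\,v^{-p-j-|\beta|/2}
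\]
in the slab. We have just shown that every component of $h$ has order $n/2$.

Some components decay faster because of the gauge condition, a mechanism familiar from Ref.~\cite{LR}. In null coordinates the condition reads
\[
2\,\partial_u\bar h_{v\nu}=\partial_a\bar h_{a\nu}-2\,\partial_v\bar h_{u\nu}.
\]
We integrate it in $u$ from $u=-R_0$, where $\bar h$ vanishes. The range of integration is bounded, so the order is preserved. For $\nu=b$, this shows that $h_{vb}=\bar h_{vb}$ has order $(n+1)/2$. Using this improvement in the equation with $\nu=v$, we find that $h_{vv}=\bar h_{vv}$ has order $n/2+1$.

Since $k=2\partial_v$, each of the four terms in Eq.~(\ref{riem}) has order $n/2+2$. On the horizon $v=2\lambda$, and $h$ is smooth on the compact part of its support where $v$ is bounded. This proves Eq.~(\ref{rad}).

\end{document}
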